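\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{introtheorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\QD}{\mathcal{QD}_p}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rk}{\operatorname{m}}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

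\title{A short proof of the Quillen dimension property for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D30; 05E45, 20G40, 55U10}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime dividing $q+1$. We give a short proof that the Quillen
poset of a $p$-extension of $\PSU_n(q)$ has non-zero homology in top dimension,
outside the usual excluded cases with $q=2,8$. Aschbacher and Smith conjectured
this, and by their work and that of Piterman and Smith it implies Quillen's
conjecture at odd primes. The proof colours the lines of the unitary space at
random and then solves a three-term inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. Brown \cite{Brown} related the Euler
characteristic of the poset of non-trivial $p$-subgroups of $G$ to the order of
a Sylow subgroup. Quillen \cite{Quillen} showed that this poset has the homotopy
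type of its subposet $\A_p(G)$ of elementary abelian members, and that it is
contractible if $O_p(G)\neq1$. He also proposed the converse:
\[
\text{Quillen's conjecture: $|\A_p(G)|$ is contractible only if $O_p(G)\neq 1$.}
\]

The complex $|\A_p(G)|$ has dimension $\rk_p(G)-1$, where $\rk_p(G)$ is the
largest rank of an elementary abelian $p$-subgroup. If its reduced rational
homology in that degree is non-zero, $G$ is said to have the \emph{Quillen
dimension property}, $\QD$. A \emph{$p$-extension} of a simple group $S$ is a
semidirect product $SB$, where $B$ is an elementary abelian $p$-group, possibly
trivial, whose non-trivial elements induce outer automorphisms. Aschbacher and
Smith, for $p>5$, and Piterman and Smith, for $p=3,5$, reduced the conjecture to
a statement about these notions.

\begin{introtheorem*}[{\cite[Main Theorem]{AS}, \cite[Theorem 1.1]{PS}}]
Let $p$ be odd and $O_p(G)=1$. Suppose that, for each component $\PSU_n(q)$ of
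$G$ with $q$ odd and $p\mid q+1$, all $p$-extensions of the groups
$\PSU_l(q^{p^e})$, $l\leq n$, $e\in\ZZ$, satisfy $\QD$. Then
$\widetilde H_*(|\A_p(G)|;\QQ)\neq0$.
\end{introtheorem*}

Aschbacher and Smith established $\QD$ for these extensions when $n$ is small
compared with $q$, and conjectured it in general \cite[Section 4]{AS}. Piterman
and Welker \cite{PW} studied the question through frames and orthogonal
decompositions. The general statements below are those of D\'iaz Ramos
\cite[Theorems A, B, C]{DR}, except that our Theorem~\ref{thm:A} also allows
field automorphisms when $n=2$.

\begin{introtheorem}\label{thm:A}
Let $n\geq2$, and let $p$ be an odd prime dividing $q+1$, with
$(p,q)\neq(3,2)$. Let $G$ be $\PGU_n(q)$ or, provided $(p,q)\neq(3,8)$, its
extension by a field automorphism of order $p$. Then
$\widetilde H_{\rk_p(G)-1}(|\A_p(G)|;\ZZ)\neq0$, so $G$ satisfies $\QD$.
\end{introtheorem}

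\begin{introtheorem}\label{thm:B}
With $n,p,q$ as above, the same conclusion holds for every $p$-extension
$G=\PSU_n(q)B$, provided that $B$ contains no field automorphism of order $p$
when $(p,q)=(3,8)$.
\end{introtheorem}

The excluded values of $q$ are even, so the reduction above gives the following.

\begin{introtheorem}\label{thm:C}
If $p$ is odd and $G$ is a finite group with $O_p(G)=1$, then
$\widetilde H_*(|\A_p(G)|;\QQ)\neq0$.
\end{introtheorem}

The approach of \cite{DR} is to write down explicit chains. We take from it the
diagonal elements that span our simplices, and from \cite{D,DM} the use of
barycentric subdivisions, but we rely on none of its results. Indeed, the chain
given there for $\PGU_n(q)$ appears to vanish when $n\geq3$; see
Remark~\ref{rmk:vanishing}.

The closest work to ours is the OpenAI preprint \cite{OAI} on Quillen's
conjecture at all primes, which contains its own proof of the unitary case
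required above. We follow its plan: impose relations among frames that differ
only inside a plane, show that an exponentially large fraction of the
coefficient space survives, and use that room to adjoin automorphisms. In
\cite{OAI} the bound comes from encoding trees by Lie superbrackets, a
Poincar\'e--Birkhoff--Witt argument, a kernel inequality and a logarithmic
comparison of series. What is new here is a random colouring that makes all four
steps unnecessary. Only a three-term inequality in the style of Golod and
Shafarevich \cite{GS} remains. The argument treats odd and even $q$ alike.

\medskip
\textbf{Preview of the proof:} An ordered frame of the unitary space determines
an $(n-2)$-chain of $|\A_p(\PGU_n(q))|$. A combination of these chains is a cycle
if its coefficients add up to zero whenever two consecutive lines are allowed to
vary. The difficulty is that the cycle may be zero, because the $n!$ orderings of
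one frame give linearly dependent chains. However, orderings with the same first
line give independent chains. So we colour some lines red, and keep only the
frames in which the first line is red and no other is. If each line is red with
probability $1/3$, the expected dimension of the resulting space of cycles is at
least $3^{-n}$ times the number of frames. To adjoin a field automorphism, we use
that each frame is fixed by more than $3^n$ of its conjugates. The cycles over
the corresponding subfields must then satisfy a linear relation, and coning off
this relation gives a cycle one dimension higher.

\medskip
\textbf{Outline of the paper:} Sections~\ref{sec:groups} and~\ref{sec:top}
collect standard facts about unitary groups and about chains. The new argument is
in Section~\ref{sec:A}, which proves Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is
deduced in Section~\ref{sec:B}.

\section{Group theoretical preliminaries}\label{sec:groups}

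From now on $n\geq2$, $p$ is an odd prime dividing $q+1$, and $q\neq2$. These
conditions force $q\geq4$.

\subsection{Unitary groups and frames}
Let $V=\FF_{q^2}^n$ with the Hermitian form $\sum_i\alpha_i\beta_i^{\,q}$ and
isometry group $\GU_n(q)$. We write $[g]$ for the image in $\PGU_n(q)$ of a
matrix $g\in\GU_n(q)$. Let $U\leq\FF_{q^2}^*$ be the cyclic group of order $q+1$,
let $U^n$ be its subgroup of $n$-th powers, and fix $\mu\in U$ of order $p$. The
determinant induces an isomorphism
\begin{equation}\label{eq:det}
\PGU_n(q)/\PSU_n(q)\cong U/U^n .
\end{equation}

By a \emph{line} or a \emph{plane} we always mean a non-degenerate subspace of
dimension $1$ or $2$. A \emph{frame} of a non-degenerate $k$-dimensional subspace
is an \emph{ordered} $k$-tuple of pairwise orthogonal lines in it. All such
subspaces are isometric, so they have the same number $N_k$ of frames. We have
$N_0=N_1=1$ and $N_2=q^2-q\geq12$. The group $\SU_n(q)$ is transitive on the
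frames of $V$.

For a non-degenerate subspace $0\neq W\neq V$, let $e_W\in\PGU_n(q)$ be the image
of the map that is $\mu$ on $W$ and $1$ on $W^\perp$. For a frame
$\LL=(L_1,\dots,L_n)$ of $V$, put $W_i=L_1\oplus\dots\oplus L_i$. Then
$e_{W_1},\dots,e_{W_{n-1}}$ is a basis of an elementary abelian $p$-group. The
subspaces $W_i$ determine $\LL$.

\subsection{Automorphisms and ranks}
A field automorphism of order $p$ exists exactly when $q=q_0^p$ for an integer
$q_0$. In that case let $\Phi$ raise the entries of vectors and matrices to the
power $q_0^2$. The field automorphisms of order $p$ are the
$\PGU_n(q)$-conjugates of the non-trivial powers of $\Phi$. By Fermat's little
theorem $p\mid q_0+1$, so $\Phi$ fixes $\mu$, and $q_0\geq4$ unless
$(p,q)=(3,8)$.

\begin{prop}\label{prop:standard}
The following hold.
\begin{enumerate}
\item[(a)] Each $p$-extension $\PSU_n(q)B$ is isomorphic to $H$ or to
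$H\langle\Phi\rangle$, with $\PSU_n(q)\leq H\leq\PGU_n(q)$. The second case
occurs only if $B$ contains a field automorphism of order $p$.
\item[(b)] $\rk_p(\PGU_n(q))\leq n-1$.
\item[(c)] If $n>3$ and $\mu\notin U^n$, then $\rk_p(\PSU_n(q))\leq n-2$.
\end{enumerate}
\end{prop}

\begin{proof}
The quotient $\Aut(\PSU_n(q))/\PGU_n(q)$ is cyclic, and every automorphism of
order $p$ outside $\PGU_n(q)$ is a field automorphism
\cite[Theorem 2.5.12, Proposition 4.9.1(d)]{GLS}. Take
$H=\PSU_n(q)B\cap\PGU_n(q)$. It is normal in $\Aut(\PSU_n(q))$ by \eqref{eq:det},
and (a) follows.

Parts (b) and (c) are classical, see \cite[Section 4]{AS}; we recall the
argument. Let $E\leq\PGU_n(q)$ be an elementary abelian $p$-group. Commutators of
preimages define an alternating form on $E$ with values in $\langle\mu\rangle$.
Let $E_0$ be its radical, with $|E:E_0|=p^{2k}$. Over an algebraic closure, each
common eigenspace of the preimage of $E_0$ has dimension divisible by $p^k$. So
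there are at most $n/p^k$ of them, and
\[
\rk_p(E)\leq (n/p^k-1)+2k\leq n-1 .
\]
If $n>3$, equality forces $k=0$. Then $E$ consists of all elements of order
dividing $p$ in a maximal torus, so it contains some $[g]$ where $g$ has
eigenvalues $\lambda\mu,\lambda,\dots,\lambda$. If $E\leq\PSU_n(q)$, we may take
$g\in\SU_n(q)$. The map $\alpha\mapsto\alpha^{-q}$ permutes the eigenvalues of
$g$ with their multiplicities, so $\lambda\in U$ and $\mu=\lambda^{-n}\in U^n$.
\end{proof}

\section{Topological preliminaries}\label{sec:top}

We work in the augmented rational chain complex of $|\A_p(G)|$, and call its
cycles \emph{cycles of $G$}. A cycle of a subgroup of $G$ is a cycle of $G$.

If $g_1,\dots,g_r$ is a basis of an elementary abelian $p$-subgroup, set
\[
\CC(g_1,\dots,g_r)=\sum_{w\in S_r}\sgn(w)\bigl(\langle g_{w(1)}\rangle<
\langle g_{w(1)},g_{w(2)}\rangle<\dots<\langle g_1,\dots,g_r\rangle\bigr).
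\]
This is the barycentric subdivision of an $(r-1)$-simplex, as in \cite{D,DM}, and
\begin{equation}\label{eq:boundary}
\partial\,\CC(g_1,\dots,g_r)=\sum_{i=1}^r(-1)^{i-1}\,
\CC(g_1,\dots,\widehat{g_i},\dots,g_r).
\end{equation}
Indeed, the faces that omit the $j$-th subgroup, $j<r$, cancel in pairs on
exchanging $w(j)$ and $w(j+1)$. Grouping the other faces by $i=w(r)$ gives the
formula. The next two facts are also well known.

\begin{lem}\label{lem:cycles}
\begin{enumerate}
\item[(a)] If $G$ has a non-zero $(r-1)$-cycle and $\rk_p(G)\leq r$, then
$\rk_p(G)=r$, $\widetilde H_{r-1}(|\A_p(G)|;\ZZ)\neq0$, and $G$ satisfies $\QD$.
\item[(b)] If $Z$ is a normal $p'$-subgroup of $G$ and $G/Z$ has a non-zero
$r$-cycle, then so has $G$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) there are no $r$-simplices, so no non-zero $(r-1)$-cycle is a boundary,
and we may clear denominators. In (b), the lifts to $\A_p(G)$ of a simplex of
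$|\A_p(G/Z)|$ form a single $Z$-orbit, by Sylow's theorem in the preimage of its
largest member. Sending each simplex to the average of its lifts is therefore an
injective chain map.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

\subsection{Counting balanced functions}

\begin{defn}
Consider the frames of a non-degenerate subspace of dimension $k$. For
$1\leq i<k$, an \emph{$i$-panel} is a maximal set of frames that agree in all
positions other than $i$ and $i+1$. A rational function on frames is
\emph{balanced} if its sum over every panel is zero. A set of frames is
\emph{pointed} if any two of its members that consist of the same lines have the
same first line.
\end{defn}

\begin{prop}\label{prop:count}
For $q\geq4$, there is a pointed set $X$ of frames of $V$ such that the balanced
functions supported on $X$ form a space of dimension at least $3^{-n}N_n$.
\end{prop}

\begin{proof}
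Colour each line of $V$ red with probability $1/3$ and blue otherwise,
independently. Call a frame \emph{marked} if its first line is red and all its
other lines are blue; the empty frame counts as marked. The marked frames of $V$
form a pointed set. For a non-degenerate subspace $W$, let $M(W)$ be the space of
balanced functions on the frames of $W$ that vanish on unmarked frames. The
expected value of $\dim M(W)$ depends only on $k=\dim W$, and we write it as
$a_kN_k$. Clearly $a_0=1$ and $a_1=1/3$. It suffices to prove $a_n\geq3^{-n}$.

Let $k\geq2$. Consider the functions $F$ on the frames of $W$ that vanish on
unmarked frames and have sum zero on all $i$-panels with $i\leq k-2$. Such an $F$
is the same as a choice of $F(-,L)\in M(W\cap L^\perp)$ for each blue line
$L\subseteq W$. It is balanced if and only if, for each plane $P\subseteq W$, the
function
\[
\sum_{(L',L)\text{ a frame of }P}F(-,L',L)
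\]
on the frames of $W\cap P^\perp$ is zero. Each summand lies in
$M(W\cap P^\perp)$. Hence $M(W)$ is the kernel of a linear map
\[
\bigoplus_{L\subseteq W\text{ blue}}M(W\cap L^\perp)\longrightarrow
\bigoplus_{P\subseteq W}M(W\cap P^\perp),
\]
and its dimension is at least that of the source minus that of the target.

Now take expected values. The subspace $W$ contains $N_k/N_{k-1}$ lines and
$N_k/(N_2N_{k-2})$ planes. Since $L\not\subseteq L^\perp$, the colour of $L$ is
independent of $M(W\cap L^\perp)$. Dividing by $N_k$ and using $N_2\geq9$, we get
\[
a_k\ \geq\ \tfrac23\,a_{k-1}-\tfrac1{N_2}\,a_{k-2}
\ \geq\ \tfrac23\,a_{k-1}-\tfrac19\,a_{k-2}.
\]
That is, $a_k-\frac13a_{k-1}\geq\frac13\bigl(a_{k-1}-\frac13a_{k-2}\bigr)$. As
$a_1-\frac13a_0=0$, induction gives $a_k\geq\frac13a_{k-1}$ for all $k\geq1$.
\end{proof}

\subsection{The cycles}
To a frame $\LL$ of $V$ we attach the chain
\[
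\CC(\LL)=\CC(e_{W_1},\dots,e_{W_{n-1}})
\]
and the simplex
\[
\sigma(\LL)=(E_{n-1}<\dots<E_1),\qquad\text{where }
E_k=\langle e_{W_k},\dots,e_{W_{n-1}}\rangle .
\]
This simplex has coefficient $\pm1$ in $\CC(\LL)$.

\begin{lem}\label{lem:separate}
If $\LL$ and $\LL'$ lie in a pointed set and $\sigma(\LL)$ occurs in
$\CC(\LL')$, then $\LL=\LL'$.
\end{lem}

\begin{proof}
By the eigenspaces of a subgroup of $\PGU_n(q)$ we mean the common eigenspaces of
its preimage in $\GU_n(q)$. To find those of
$\langle e_{W_i}: i\in I\rangle$, cut $\LL$ after each position in $I$ and add up
the lines in each block. The same applies to $\LL'$, whose data we denote with
primes.

By hypothesis, each $E_k$ is generated by some of the $e_{W'_i}$, and $E_1$ is
generated by all of them. The eigenspaces of $E_1$ are thus both the lines of
$\LL$ and the lines of $\LL'$. Since the set is pointed, $L_1=L_1'$. The
eigenspace of $E_k$ that contains this line is $W_k$, and it is also one of the
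$W'_j$. Comparing dimensions gives $W_k=W'_k$ for every $k$.
\end{proof}

\begin{thm}\label{thm:cycles}
Let $\PSU_n(q)\leq H\leq\PGU_n(q)$, with $[\diag(\mu,1,\dots,1)]\in H$.
\begin{enumerate}
\item[(a)] $H$ has a non-zero $(n-2)$-cycle.
\item[(b)] If $q=q_0^p$ with $q_0\geq4$, then $H\langle\Phi\rangle$ has a
non-zero $(n-1)$-cycle.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:det}, $H$ contains every $e_W$.

(a) Proposition~\ref{prop:count} gives a balanced function $F\neq0$ with pointed
support. Put
\[
z=\sum_{\LL}F(\LL)\,\CC(\LL).
\]
The subspaces $W_j$ with $j\neq i$ are constant on an $i$-panel, and hence so is
the $i$-th term of \eqref{eq:boundary} for $\CC(\LL)$. As $F$ is balanced,
$\partial z=0$. If $F(\LL)\neq0$, then $\sigma(\LL)$ has coefficient
$\pm F(\LL)$ in $z$ by Lemma~\ref{lem:separate}, so $z\neq0$.

(b) \textbf{Balanced functions over subfields.} Let $V_0=\FF_{q_0^2}^n\subseteq V$.
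Since $p$ is odd, $\alpha^q=\alpha^{q_0}$ on $\FF_{q_0^2}$, so $V_0$ is the
standard unitary space for $q_0$. Extension of scalars identifies its frames with
the frames of $V$ fixed by $\Phi$. Let $N_n^0$ be their number. A panel of $V$
meets these frames in a panel of $V_0$ or not at all, so a balanced function for
$V_0$, extended by zero, is balanced for $V$.

Let $\K$ be the set of $\PSU_n(q)$-conjugates of $\Phi$; it lies in the coset
$H\Phi$. Apply Proposition~\ref{prop:count} to $V_0$ and translate by elements of
$\SU_n(q)$. For each $f\in\K$ we obtain a pointed set $X_f$ of frames of $V$
fixed by $f$, and a space $M_f$ of balanced functions supported on $X_f$, with
\[
\dim M_f\geq3^{-n}N_n^0 .
\]

\textbf{A linear relation.} By transitivity, all frames of $V$ are fixed by the
same number $t$ of elements of $\K$. Counting pairs gives $|\K|N_n^0=tN_n$. The
coordinate frame is fixed by
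$[d]\Phi[d]^{-1}=[d\,\Phi(d)^{-1}]\,\Phi$ for each diagonal $d\in\SU_n(q)$. These
matrices $d$ form an abelian group of order $(q+1)^{n-1}$. Its endomorphism
$d\mapsto d\,\Phi(d)^{-1}$ has kernel of order $(q_0+1)^{n-1}$, and the group
contains at most $n$ scalars. Moreover $(q+1)/(q_0+1)\geq21$, the minimum being
at $(p,q_0)=(3,5)$. Therefore
\[
t\ \geq\ \frac1n\Bigl(\frac{q+1}{q_0+1}\Bigr)^{n-1}\geq\ \frac{21^{n-1}}n\ >\ 3^n,
\]
because $7^{n-1}>3n$ for $n\geq2$. It follows that
$\sum_f\dim M_f\geq3^{-n}tN_n>N_n$. The functions on the frames of $V$ form a
space of dimension $N_n$, so there are $F_f\in M_f$, not all zero, with
\begin{equation}\label{eq:relation}
\sum_{f\in\K}F_f=0 .
\end{equation}

\textbf{The cycle.} Each $f\in\K$ commutes with $e_W$ whenever it fixes $W$,
because $\Phi$ fixes $\mu$. So we may define the $(n-1)$-chain
\[
z=\sum_{f\in\K}\ \sum_{\LL\in X_f}F_f(\LL)\,\CC(f,e_{W_1},\dots,e_{W_{n-1}}).
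\]
Expand $\partial z$ by \eqref{eq:boundary}. The terms that omit $f$ cancel by
\eqref{eq:relation}. For each $f$ and $i$, the terms that omit $e_{W_i}$ cancel
as in (a). Hence $\partial z=0$.

Choose $f$ and $\LL$ with $F_f(\LL)\neq0$, and consider the simplex
\[
\langle f\rangle<\langle f\rangle E_{n-1}<\dots<\langle f\rangle E_1 .
\]
Suppose that it occurs in the summand indexed by $(f',\LL')$. Its first vertex is
not contained in $H$, so it equals $\langle f'\rangle$. Both $f$ and $f'$ lie in
$H\Phi$, so $f'=f$. Intersecting the other vertices with $H$ shows that
$\sigma(\LL)$ occurs in $\CC(\LL')$, and Lemma~\ref{lem:separate} gives
$\LL'=\LL$. Thus the simplex has coefficient $\pm F_f(\LL)$ in $z$, and
$z\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:standard}(b), the $p$-ranks of $\PGU_n(q)$ and
$\PGU_n(q)\langle\Phi\rangle$ are at most $n-1$ and $n$. Apply
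Theorem~\ref{thm:cycles} with $H=\PGU_n(q)$, and then Lemma~\ref{lem:cycles}(a).
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

The passage from $n$ to $n-1$ in case (ii) below goes back to
\cite[Lemma 4.7]{AS} and is also used in \cite{DR}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:standard}(a) we may write
$G=H\langle\Phi^\epsilon\rangle$, where $\epsilon\in\{0,1\}$ and $q_0\geq4$ if
$\epsilon=1$. Note that $\rk_p(G)\leq\rk_p(H)+\epsilon$. In each of three cases
we verify the hypotheses of Lemma~\ref{lem:cycles}(a). Put
$e=[\diag(\mu,1,\dots,1)]$.

\textbf{(i) $e\in H$.} Then $\rk_p(G)\leq n-1+\epsilon$, and
Theorem~\ref{thm:cycles} gives a non-zero $(n-2+\epsilon)$-cycle.

If $e\notin H$, then \eqref{eq:det} shows that $\mu\notin U^n$, so $p\mid n$. It
also shows that $|H:\PSU_n(q)|$ is prime to $p$, because the image of $\mu$
generates the only subgroup of order $p$ of $U/U^n$. Hence
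$\rk_p(H)=\rk_p(\PSU_n(q))$ in the two remaining cases.

\textbf{(ii) $e\notin H$ and $n>3$.} By Proposition~\ref{prop:standard}(c),
$\rk_p(G)\leq n-2+\epsilon$. The map $g\mapsto[\diag(g,1)]$ extends to an
embedding of $\SU_{n-1}(q)\langle\Phi^\epsilon\rangle$ in $G$. Since
$p\nmid n-1$, the centre of $\SU_{n-1}(q)$ is a $p'$-group and $\mu\in U^{n-1}$.
So Theorem~\ref{thm:cycles} applies to $\PSU_{n-1}(q)$, and gives a non-zero
$(n-3+\epsilon)$-cycle of $\PSU_{n-1}(q)\langle\Phi^\epsilon\rangle$. By
Lemma~\ref{lem:cycles}(b), $G$ has one too.

\textbf{(iii) $e\notin H$ and $n=3$.} Here $p=3$ and $9\nmid q+1$. Then
$\epsilon=0$, since $q_0\equiv-1\pmod3$ would give $q_0^3\equiv-1\pmod 9$. So
$\rk_3(G)\leq2$, and we need a circuit in the graph $|\A_3(\PSU_3(q))|$.

Let $a=\diag(1,\mu,\mu^2)$, and let $b$ be the permutation matrix of a $3$-cycle.
Both lie in $\SU_3(q)$, and $E=\langle[a],[b]\rangle$ is elementary abelian of
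order $9$. The vectors $(1,\mu^i,\mu^{2i})$ span a frame of eigenlines of $b$,
with eigenvalues $1,\mu,\mu^2$, so $b$ is conjugate to $a$ in $\GU_3(q)$. As
$q+1>3$, there is $1\neq\lambda\in U$ of order prime to $3$. The matrix
$d=\diag(\lambda,1,1)$ centralizes $a$. But $[d]$ does not normalize $E$, since
$[dbd^{-1}b^{-1}]$ is a non-trivial element of order prime to $3$.

Consider the subgraph spanned by the $\PGU_3(q)$-conjugates of $E$ and of
$\langle[a]\rangle$. In it, $E$ is joined to $\langle[a]\rangle$ and to
$\langle[b]\rangle$, while $\langle[a]\rangle$ is joined to $E$ and to
$[d]E[d]^{-1}$. So every vertex has degree at least $2$, and the subgraph
contains a circuit.
\end{proof}

We close with two remarks on explicit cycles. Neither is used above.

\begin{remark}\label{rmk:vanishing}
Let $E\leq\PGU_n(q)$ be the image of the diagonal matrices of order dividing $p$.
The chain for $\PGU_n(q)$ in \cite[Section 4]{DR} is a combination of conjugates
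of a chain in $|\A_p(E)|$. The conjugating elements have the form $y$ or $xy$,
where $y$ is a permutation matrix and $x$ is a fixed quasi-reflection acting on
the first two coordinates. The chain is therefore supported on
$|\A_p(E)|\cup|\A_p({}^xE)|$. For $n\geq3$, both $E$ and ${}^xE$ contain
$[\diag(\mu,\dots,\mu,1)]$. So we have a union of two cones that meet in a cone.
This complex is contractible and has dimension $n-2$, so it carries no non-zero
$(n-2)$-cycle. For $n=3$ the cancellation is visible directly:
$\diag(\mu,\mu,1)$ and $\diag(1,1,\mu)$ generate the same subgroup of
$\PGU_3(q)$.
\end{remark}

\begin{remark}
Our cycles come from counting dimensions. For Theorem~\ref{thm:cycles}(a) there
is also an explicit one, indexed by $S_n$ as intended in \cite{DR}. Choose
$\eta\in\FF_{q^2}$ with $\eta^q=-\eta$ and $\eta^2\neq0,1$, and take a Hermitian
space with basis $u_1,\dots,u_n$ and
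\[
(u_i,u_j)=1+\eta\,\sgn(j-i).
\]
The projections of $u_2,\dots,u_n$ to $u_1^\perp$ have inner products
$\eta^2(1+\eta^{-1}\sgn(j-i))$, which up to a factor have the same shape. By
induction, every subset of the basis spans a non-degenerate subspace, and we may
identify the whole space with $V$. For $w\in S_n$, let $\LL_w$ be the frame with
$W_i=\langle u_{w(1)},\dots,u_{w(i)}\rangle$. Then
$z=\sum_w\sgn(w)\CC(\LL_w)$ is a cycle, since $\LL_w$ and $\LL_{w\circ(i,i+1)}$
lie in the same $i$-panel. Suppose that $\LL_w$ has the same lines as $\LL_1$. No
$u_j$ is orthogonal to $u_1$, so $w(1)=1$, and induction in $u_1^\perp$ gives
$w=1$. Hence $\sigma(\LL_1)$ has coefficient $\pm1$ in $z$.
\end{remark}

\end{document}
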